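\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\DD}{\mathbb D}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hyperfunction boundary values]{Hyperfunction boundary values of harmonic functions on strictly pseudoconvex domains}
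\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46F15, 46F20, 31C12; Secondary 32T15, 35A20, 58J32.}
\keywords{Poisson transform; Helgason's conjecture; Bergman metric; K\"ahler--Einstein metric; hyperfunctions; nonisotropic ultradistributions; support.}

\begin{abstract}
We prove that every harmonic function of the Bergman metric, or of the complete K\"ahler--Einstein metric, on a bounded strictly pseudoconvex domain with real analytic boundary is the Poisson transform of a unique hyperfunction. The theorem holds for eigenfunctions, including those in the continuous spectrum, on all asymptotically complex or real hyperbolic manifolds that are tangentially analytic at infinity. We show that growth conditions on the eigenfunction correspond exactly to spaces of ultradistributions, which are nonisotropic in the complex case. We also describe the support of an arbitrary hyperfunction through the decay of its Poisson transform.
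\end{abstract}

\maketitle

\section{Introduction}

How much of a harmonic function survives at the boundary when no bound is imposed on it? For the Euclidean ball the answer is well understood. Estrada and Kanwal \cite{EK} determined the harmonic functions with distributional boundary values. Vu\v{c}kovi\'c and Vindas \cite{VV} used spherical harmonics to develop a theory with three parts: all harmonic functions are Poisson transforms of analytic functionals, growth conditions single out ultradistributions, and the support of a non-quasianalytic ultradistribution can be read from its Abel means. See \cite{DV} for later work on hyperplanes.

The first of these statements is the model for Helgason's conjecture \cite{Hel}, according to which the joint eigenfunctions on a Riemannian symmetric space of noncompact type are Poisson transforms of hyperfunctions. It was proved in \cite{K6}, and distributional boundary values were characterized in \cite{Lewis,OS}. In the absence of symmetry, the closest earlier result is that of Agmon \cite{Agmon}, who obtained such a representation on conformally compact manifolds with a real analytic compactification. These resemble real hyperbolic space at infinity.

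This article treats spaces that resemble complex hyperbolic space, above all strictly pseudoconvex domains with their invariant metrics. Their resolvent and scattering theory has been developed in the smooth category \cite{EMM,GSB}, but to our knowledge the full eigenspaces have not been described. Our main result is that \emph{on a bounded strictly pseudoconvex domain with real analytic boundary, the Poisson transform of the Bergman or K\"ahler--Einstein metric is an isomorphism from the hyperfunctions on the boundary onto the space of all harmonic functions}. We extend the other two parts of \cite{VV} to this setting as well. The theory covers all complex eigenvalues, except for $L^2$-eigenvalues below the continuous spectrum and a possible resonance at its bottom.

There are three obstacles. Variables cannot be separated. The metrics contain logarithmic terms, so the equation does not have the analytic coefficients required in \cite{KO}. Finally, the Laplacian degenerates at different rates along and across the complex tangent spaces, and its leading tangential part is only subelliptic. We deal with these by deforming solutions along complexified contact flows. The proofs also cover the asymptotically real hyperbolic case, and thereby the Euclidean ball. They do not cover the quaternionic and octonionic geometries.

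Section \ref{s:est} contains the basic estimates, which match analytic functions on the boundary with decaying solutions near it. The representation theorem, Theorem \ref{t:main}, is deduced in Section \ref{s:bv} by duality, in the tradition of \cite{LM}. In Section \ref{s:ultra} we characterize ultradistributional boundary values by growth. Section \ref{s:supp} is devoted to supports. It rests on a local analyticity estimate, related to the theorems of Treves \cite{Treves} and Tartakoff \cite{Tar2}, for which we give an elementary proof.

\section{Preliminaries}\label{s:prel}

We write $\DD_r\subset\mathbb C^d$ for the polydisc of radius $r$ about $0$, and $B_r=\DD_r\cap\mathbb R^d$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the small scale parameter $\ep\le\ep_0$.

\subsection{Metrics that are analytic at infinity}
Let $\overline X$ be a compact connected smooth manifold with interior $X$ and nonempty boundary $Y$ of dimension $d$. Fix a collar $[0,x_0)\times Y$ and extend its first coordinate $x$ to a smooth positive function on $X$. We assume that $Y$ is real analytic and carries a subbundle $H\subset TY$ of one of two types:
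\begin{itemize}
\item[(R)] $H=TY$;
\item[(C)] $H=\ker\theta$, where $\theta$ is an analytic contact form and $d=2n-1\ge3$.
\end{itemize}
The local model for $Y$ is a group $N=\mathbb R^d$ with weights $\nu_j$. In case (R) the law is addition and all $\nu_j=1$. In case (C) it is the Heisenberg law
\[
(p',p_d)\cdot(y',y_d)=(p'+y',\,p_d+y_d+\omega(p',y')),
\]
with $\omega$ the standard symplectic form, $\nu_j=1$ for $j<d$, and $\nu_d=2$. Put $Q=\sum\nu_j$ and $\Lambda_\ep y=(\ep^{\nu_j}y_j)_j$. Let $Z_j$ be the left invariant field equal to $\partial_j$ at $0$. An \emph{admissible chart} is an analytic diffeomorphism $\kappa$ from an open subset of $N$ into $Y$ that takes the span of $\{Z_j:\nu_j=1\}$ to $H$. In such a chart we use the frame
\[
E_0=x\partial_x,\qquad E_j=x^{\nu_j}Z_j\quad(1\le j\le d).
\]
A product of $|I|$ of these fields is denoted by $E_I$.

\begin{definition}\label{d:metric}
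A smooth metric $g$ on $X$ is \emph{analytic at infinity} if there is $\gamma\in(0,1]$ such that, in an admissible chart about each point of $Y$,
\[
g(E_i,E_j)=g^0_{ij}(y)+k_{ij}(x,y),\qquad 0\le i,j\le d.
\]
Here $g^0$ is analytic and positive definite, $g^0_{00}=1$, $g^0_{0j}=0$ for $j\geq1$, and $g^0_{ij}=0$ if $\nu_i\ne\nu_j$. The functions $k_{ij}$ and $E_0k_{ij}$ extend holomorphically in $y$ to a complex neighborhood independent of $x$, where they are continuous and $O(x^\gamma)$.
\end{definition}

A change of admissible chart replaces $E_j$ by an analytic combination of the $x^{\nu_j-\nu_i}E_i$ with $\nu_i\le\nu_j$, so the definition does not depend on the chart.

\begin{proposition}\label{p:ex}
Let $X\subset\mathbb C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain, and let $\rho$ be a defining function that is positive in $X$ and real analytic near $\partial X$. After multiplication by constants, the Bergman metric and the complete K\"ahler--Einstein metric \cite{CY} are analytic at infinity of type {\rm(C)}, with $x=\sqrt\rho$ and $Q=2n$.
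\end{proposition}

\begin{proof}
We use two known results. By Kashiwara \cite{Kas}, the functions $\phi>0$ and $\psi$ in Fefferman's formula $\phi\rho^{-n-1}+\psi\log\rho$ for the Bergman kernel on the diagonal \cite{Fef} are analytic near $\partial X$. By Han and Jiang \cite[Thm.~1.2]{HJ}, the sum of $\log\rho$ and the K\"ahler--Einstein potential is an analytic function of $z$ and $\rho^{n+1}\log\rho$ near $\partial X$. Thus, up to a constant factor, both metrics have a potential $-\log\rho+\Xi(z,\rho^{n+1}\log\rho)$ with $\Xi$ analytic. The complex Hessian of $-\log\rho$ is the quadratic form
\[
\frac{dx^2}{x^2}+\frac{\vartheta^2}{x^4}-\frac1{x^2}\sum\rho_{j\bar k}\,dz_j\,d\bar z_k,\qquad\vartheta=\operatorname{Im}\partial\rho .
\]
Define the collar by the flow of $\nabla\rho/|\nabla\rho|^2$ and let $\theta=\vartheta|_{TY}$. Then $E_0=2x^2\partial_\rho$, $\vartheta(\partial_\rho)=0$, and $\vartheta(Z_j)=O(x^2)$ for $j<d$. Hence this form satisfies Definition \ref{d:metric} with $\gamma=1$. The blocks of $g^0$ are $1$, the Levi form, and $\theta(Z_d)^2$. The derivatives of order at most two of $\Xi(z,\rho^{n+1}\log\rho)$, and their images under $E_0$, are bounded and holomorphic in $y$. They contribute $O(x^2)$ to $k_{ij}$ and $E_0k_{ij}$.
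\end{proof}

From now on $g$ is any metric that is analytic at infinity.

\subsection{Complex neighborhoods and hyperfunctions}
Fix finitely many admissible charts $\kappa$, and compact sets $K_\kappa$ in their domains whose interiors are mapped onto a cover of $Y$. In case (C) we choose them, by Darboux's theorem, so that $Z_d$ is the Reeb field of $\theta$. For $p\in K_\kappa$ let
$\kappa_{p,\ep}(y)=\kappa(p\cdot\Lambda_\ep y)$.

Embed $Y$ in a Stein complexification. Near $Y$, let $\Phi_0$ be a smooth strictly plurisubharmonic function comparable to $\operatorname{dist}(\cdot,Y)^2$. In case (R) set $\Phi=\Phi_0$. In case (C) take a smooth real function $\Phi_1$ with $\Phi_1|_Y=0$ and $d\Phi_1(iv)=\theta(v)$ for $v\in TY$, and set $\Phi=C\Phi_0+|\Phi_1|$. This is plurisubharmonic for large $C$. The tubes
\[
Y_\ep=\{\Phi<\ep^2\}
\]
are then pseudoconvex. For small real $y$ we have $\Phi(\kappa(p\cdot iy))\asymp\sum|y_j|^{2/\nu_j}$. Moreover, if an analytic map $\tau$ fixes $0$ and preserves $H$, then $\Lambda_\ep^{-1}\tau\Lambda_\ep$ stays locally bounded as $\ep\to0$. These two facts show that for every $R>0$ there is $R'$ such that, for small $\ep$:
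\begin{itemize}
\item the sets $\kappa_{p,\ep}(\DD_R)$ lie in $Y_{R'\ep}$ and cover $Y_{\ep/R'}$;
\item if $\kappa_{p,\ep}(\DD_R)$ meets $\tilde\kappa_{q,\ep}(\DD_R)$, then it lies in $\tilde\kappa_{q,\ep}(\DD_{R'})$.
\end{itemize}
In particular, holomorphic extensions of a function on $Y$ to all $\kappa_{p,\ep}(\DD_R)$ fit together on some $Y_{c\ep}$. Put $\|\varphi\|_\ep=\sup_{Y_\ep}|\varphi|$ for holomorphic $\varphi$. The two constants theorem provides $\alpha_0\in(0,1)$ such that, for holomorphic $\psi$ and $\varphi$,
\begin{equation}\label{e:two}
\sup_{\DD_{1/2}}|\psi|\le\big(\sup_{B_1}|\psi|\big)^{\alpha_0}\big(\sup_{\DD_1}|\psi|\big)^{1-\alpha_0},
\qquad
\|\varphi\|_{c\ep}\le\big(\sup_Y|\varphi|\big)^{\alpha_0}\|\varphi\|_\ep^{1-\alpha_0}.
\end{equation}

The volume form of $g$ is $dV=J x^{-Q-1}dx\,d\sigma$, where $d\sigma$ is an analytic density on $Y$ and $J=1+O(x^\gamma)$. By means of $d\sigma$, the hyperfunctions on $Y$ are identified with the dual $\cA'(Y)$ of the space $\cA(Y)$ of analytic functions. This dual is a Fr\'echet space with the seminorms
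\[
\|f\|'_\ep=\sup\{|\langle f,\varphi\rangle|:\|\varphi\|_\ep\le1\}.
\]
For compact $K\subset Y$, one has $\supp f\subset K$ if and only if, for each complex neighborhood $W$ of $K$,
\begin{equation}\label{e:carrier}
|\langle f,\varphi\rangle|\le C_W\sup_W|\varphi|
\end{equation}
for all $\varphi\in\cA(Y)$ whose germ at $K$ extends holomorphically to $W$. See \cite{Sch}.

\subsection{The equation}
Let $\Delta=\operatorname{div}\operatorname{grad}$. Every complex number has the form $s(Q-s)$ with $\re s\ge Q/2$. We fix such an $s$ and put
\[
\Delta_s=\Delta+s(Q-s),\qquad L=x^{-s}\Delta_sx^s,\qquad\mu=2s-Q,\qquad a=\re\mu\ge0 .
\]
The space $\cS_s(X)$ of all solutions of $\Delta_sU=0$ on $X$ carries the topology of locally uniform convergence. With respect to $x^{-Q-1}dx\,dy$, the field $E_0$ has divergence $-Q$ and the other $E_j$ have divergence $0$. Consequently
\begin{equation}\label{e:L}
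L=L^0+\sum_{|I|\le2}b_IE_I,\qquad L^0=E_0^2+\mu E_0+\sum_{i,j\ge1}E_i\,a_{ij}(y)E_j ,
\end{equation}
where $(a_{ij})$ is the inverse of $(g^0_{ij})_{i,j\geq1}$, and the $b_I$ are holomorphic in $y$ and $O(x^\gamma)$.

By a \emph{chart of scale $\ep$} we mean the coordinates $(x,y)\mapsto(\ep x,\kappa_{p,\ep}(y))$. They preserve the form of the $E_j$. So $L$ is again given by \eqref{e:L} on $(0,1]\times\DD_4$, with uniform bounds and with $|b_I|\le C(\ep x)^\gamma$. It follows that $g$ is complete, and that interior elliptic estimates hold on its unit balls with uniform constants.

Let $\delta=\gamma/3$. We define Hilbert spaces $\cF$ and $\cD$ by the norms
\[
\|F\|_\cF^2=\iint|F|^2x^{-2\delta}\,\frac{dx}x\,dy,\qquad
\|w\|_\cD^2=\|x^{2\delta}w\|_\cF^2+\sum_{1\le|I|\le2}\|E_Iw\|_\cF^2 .
\]
On $X$ we sum over the charts and add the $L^2$- or $H^2$-norm over a large compact set. Passing to a chart of scale $\ep$ changes these norms by at most a factor $C\ep^{-C}$. For functions of $x\in(0,r)$ alone, the Sobolev inequality in the variable $\log x$ gives
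\begin{equation}\label{e:sob}
\sup\,(|w|+x^{-\delta}|E_0w|)\le C_r\|w\|_\cD .
\end{equation}

For a complex open set $W$ and a function $v$ that is holomorphic in $y\in W$, we write
\[
[v]_{r,W}=\sup_{0<x<r,\ y\in W}\big(|v|+x^{-\delta}|E_0v|\big).
\]
A solution of $Lv=0$ is \emph{regular} at $q\in Y$ if it has an extension with $[v]_{r,W}<\infty$ for some $r$ and some $W\ni q$. It then has an analytic trace $v(0,\cdot)$ near $q$. Cauchy's inequalities and the equation give $(E_0+\mu)E_0v=O(x^\gamma)$, and hence $E_Iv=O(x^\gamma)$ for $1\le|I|\le2$. In particular, regular solutions belong locally to $\cD$.

\section{Estimates for regular solutions}\label{s:est}

We begin with a radiation estimate of Rellich type.

\begin{lemma}\label{l:rad}
Let $L^0$ be as in \eqref{e:L}, where the real symmetric matrix $(a_{ij})$ is uniformly positive definite, is bounded in $C^1$, and has $a_{ij}=0$ for $\nu_i\ne\nu_j$. Let $w\in H^2_{\rm loc}$ vanish for $x\ge1$ and for $y$ outside a fixed compact set. If $L^0w\in\cF$ and
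\[
\liminf_{x\to0}\ x^{2a-\delta}\sum_{j\ge0}\|E_jw(x,\cdot)\|_{L^2}^2=0,
\]
then $\|w\|_\cD\le C\|L^0w\|_\cF$. These two hypotheses hold whenever $w\in\cD$.
\end{lemma}

\begin{proof}
With norms and products taken in $L^2(dy)$, consider the following functions of $x$:
\[
f=\|L^0w\|,\quad p=\|E_0w\|,\quad q^2=\sum(a_{ij}E_jw,E_iw),\quad e=p^2-q^2 .
\]
For $j\ge1$ we have $E_j^*=-E_j$ and $[E_0,E_j]=\nu_jE_j$. The block form of $(a_{ij})$ therefore gives $E_0e\le2fp-2ap^2-2q^2$. Since $2fp\le\delta e_++q^2+f^2/\delta$, we obtain
\begin{equation}\label{e:energy}
E_0e+2ae+(1+2a)q^2\le\delta e_++f^2/\delta .
\end{equation}
In view of $q^2\ge e_-$, this implies $E_0e_++(2a-\delta)e_+\le f^2/\delta$ and $E_0e_--e_-\ge-f^2/\delta$. Integrate the first inequality from $0$, using the hypothesis, and the second from $1$. This yields
\[
e_+(x)\le\frac1\delta\int_0^x\Big(\frac x\xi\Big)^{\delta}f^2\,\frac{d\xi}\xi,\qquad
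e_-(x)\le\frac1\delta\int_x^1\frac x\xi\,f^2\,\frac{d\xi}\xi .
\]
As $\delta<2\delta<1$, it follows that $\int|e|x^{-2\delta}dx/x\le C\|L^0w\|_\cF^2$. Integrating \eqref{e:energy} against $x^{-2\delta}dx/x$ gives the same bound for $q^2$, hence for $p^2$. Hardy's inequality then bounds $\|x^{2\delta}w\|_\cF$.

Finally, $L^0$ annihilates constants. By the interior estimate and Poincar\'e's inequality, the second derivatives $E_Iw$ on a unit ball of the frame are controlled in $L^2$ by $L^0w$ and the first derivatives on the double ball. We sum these bounds with the appropriate weights.
\end{proof}

By perturbation, the estimate
\begin{equation}\label{e:rad}
\|w\|_\cD\le C\|Lw\|_\cF
\end{equation}
holds for $w\in\cD$ supported as in the lemma, provided that $x^{-2\delta}b_\emptyset$ and the other $b_I$ are small on $\supp w$. So it holds uniformly in charts of small scale. It also holds for all $w\in\cD(X)$ supported in $\{x\le x_1\}$, if $x_1$ is small. Indeed, the commutators of $L$ with a partition of unity on $Y$ contribute only $O(x_1)\|w\|_\cD$. We take $\ep_0\le x_1$.

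The next lemma is a Cauchy--Kovalevskaya theorem of Fuchsian type (cf.\ \cite{BG}). We prove it with weighted norms as in \cite{Walter}.

\begin{lemma}\label{l:ck}
In a chart of scale $\ep$, every bounded holomorphic function $\varphi$ on $\DD_1$ is the trace of a solution of $Lv=0$ with $[v]_{c,\DD_{1/2}}\le C\sup_{\DD_1}|\varphi|$. Two solutions that are regular at $q$ and have the same trace agree near $q$.
\end{lemma}

\begin{proof}
Divide by the coefficient $g^{00}=|d\log x|_g^2=1+O(x^\gamma)$ of $E_0^2$. The equation becomes $(E_0+\mu)E_0v=\cR v$, where $\cR v$ is a combination of
\[
x^2\partial_y^2v,\quad x\partial_yv,\quad x\partial_yE_0v,\quad x^\gamma E_0v,\quad x^\gamma v
\]
with bounded coefficients that are holomorphic in $y$. Put $I_\mu F=\int_0^x(\xi/x)^\mu F\,d\xi/\xi$. For regular $v$ with trace $\varphi$, the equation is equivalent to
\begin{equation}\label{e:fix}
v=\varphi+I_0p,\qquad p=I_\mu\cR(\varphi+I_0p).
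\end{equation}
Let $t=Kx$ with $K$ large, $r=1-\max|y_j|$, and $\ell=r-t$. Consider the continuous functions $p$ on $\{t>0,\ \ell>0\}$ that are holomorphic in $y$, with the norm $\|p\|=\sup t^{-\delta}\ell^2|p|$. If $\|p\|\le1$ and $|\alpha|\le2$, Cauchy's inequalities give $|\partial_y^\alpha p|\le Ct^\delta\ell^{-2-|\alpha|}$. Splitting the integral at $r/2$, we find
\[
|\partial_y^\alpha I_0p|\le C\int_0^t\tau^{\delta-1}(r-\tau)^{-2-|\alpha|}d\tau\le Ct^\delta r^{-1}\ell^{-1-|\alpha|}.
\]
Hence $|\cR I_0p|\le CK^{-\gamma}(t^{1+\delta}\ell^{-3}+t^\delta\ell^{-2})$. Since $\re\mu\ge0$, integration gives $\|I_\mu\cR I_0p\|\le CK^{-\gamma}$. We fix $K$ so that this is at most $1/2$.

Also $|\cR\varphi|\le Cx^\gamma r^{-2}\sup|\varphi|$, so $\|I_\mu\cR\varphi\|\le C\sup|\varphi|$. Thus \eqref{e:fix} has a unique solution of finite norm, and it obeys the stated bound. For a solution that is regular at $q$, the function $p=E_0v$ has finite norm in a chart of sufficiently small scale about $q$. This proves uniqueness.
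\end{proof}

By unique continuation \cite{Aron}, the local solutions agree on their real overlaps. Hence each $\varphi\in\cA(Y)$ is the trace of a unique regular solution $v_\varphi$ near $Y$, and
\begin{equation}\label{e:ck}
|v_\varphi|+|\nabla v_\varphi|_g\le C\|\varphi\|_\ep\qquad\text{on }\{x\le c\ep\}.
\end{equation}

We now prove a converse at the same scale. We use the device of turning analyticity into holomorphic dependence on a parameter \cite{Ang,EPS}.

\begin{lemma}\label{l:par}
Suppose that \eqref{e:rad} holds on the space $\cD_\Sigma$ of elements of $\cD$ supported in a closed set $\Sigma$. Let $\Psi_\zeta(x,y)=(x,\psi_\zeta(x,y))$ depend holomorphically on $\zeta$ near $0\in\mathbb C^k$, with $\psi_\zeta=y+O(\zeta)$ uniformly. Assume that for real $\zeta$ it is a diffeomorphism preserving $\Sigma$, and that for complex $\zeta$
\[
\Psi_\zeta^*E_j=\sum_im_{ij}E_i\qquad\text{with all }m_{ij}\text{ and }E_lm_{ij}\text{ bounded}.
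\]
Then there are $r_1,C$, depending only on these bounds and those for $L$, with the following property. If $w\in\cD_\Sigma$, $r\le r_1$, and $\zeta\mapsto(Lw)\circ\Psi_\zeta$ extends holomorphically to $|\zeta|<r$ with $\cF$-norm at most $A$, then $\zeta\mapsto w\circ\Psi_\zeta$ extends holomorphically there with $\cD$-norm at most $CA$.
\end{lemma}

\begin{proof}
Define $L_\zeta$ by $L_\zeta(w\circ\Psi_\zeta)=(Lw)\circ\Psi_\zeta$. Its coefficients in the frame $E$ are bounded and holomorphic in $\zeta$, and the one of order zero is $O(x^\gamma)$. Thus $L_\zeta:\cD_\Sigma\to\cF$ is a bounded holomorphic family. By \eqref{e:rad}, $L$ has a bounded left inverse $\Gamma$. For small $\zeta$ we have $\|\Gamma L_\zeta-1\|\le1/2$, and the extension is $(\Gamma L_\zeta)^{-1}\Gamma((Lw)\circ\Psi_\zeta)$.
\end{proof}

\begin{lemma}\label{l:unit}
In a chart of scale $\ep$ the following hold.
\begin{itemize}
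\item[(a)] If $Lv=0$ in $(1/4,1)\times B_1$, then $v(1/2,\cdot)$ and $E_0v(1/2,\cdot)$ extend holomorphically to $\DD_c$, with the bound $C\sup|v|$.
\item[(b)] Let $Lv=0$ in $(0,1)\times B_2$, with $\|v\|_{\cD((0,1)\times B_1)}\le A$. In case {\rm(C)} assume also that $\zeta\mapsto v(x,y',y_d+\zeta)$ extends holomorphically to $|\zeta|<1$, with the same bound in this norm. Then $[v]_{c,\DD_c}\le CA$.
\end{itemize}
\end{lemma}

\begin{proof}
First consider (b) in case (R). Take smooth cutoffs $\chi,\tilde\chi$ supported in a small neighborhood of $(x,y)=(0,0)$, with $\chi=1$ near that point and $\tilde\chi=1$ near $\supp\chi$. Apply Lemma \ref{l:par} to $w=\tilde\chi v$ and $\psi_\zeta=y+\chi(x,y)\zeta$, $\zeta\in\mathbb C^d$. Since $Lw$ vanishes near $\supp\chi$, we have $(Lw)\circ\Psi_\zeta=Lw$. So $v(x,y+\zeta)$ is holomorphic in $\zeta$ with values in $\cD$ near $(0,0)$, and there $\|\partial_y^\alpha v\|_\cD\le C^{|\alpha|+1}\alpha!\,A$. The Sobolev inequality in $y$ and \eqref{e:sob} give the claim.

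The same argument near $(1/2,0)$ proves (a) in both cases, because the choice of frame is irrelevant for $x\ge1/4$.

For (b) in case (C), let $v^\sharp(x,y,t)$ be the value of the given extension at $\zeta=it$. Then $\partial_tv^\sharp=i\partial_dv^\sharp$, so $v^\sharp$ is annihilated by
\[
L^\sharp=L+x^2(\partial_d^2+\partial_t^2),
\]
where the coefficients of $L$ are evaluated at $(y',y_d+it)$. Let $E^\sharp=(x\partial_x,x\partial_y,x\partial_t)$ be the frame of type (R) in one more variable. We have $E_j=E_j^\sharp+O(|y|)E_d^\sharp$ for $1\le j<d$, and $E_d=xE_d^\sharp$. Thus, on a small fixed neighborhood of the origin, $L^\sharp$ is a small perturbation of
\[
E_0^2+\mu E_0+x^2\Big(\sum_{i,j<d}a_{ij}(0)\partial_i\partial_j+\partial_d^2+\partial_t^2\Big),
\]
and it satisfies \eqref{e:rad} for the frame $E^\sharp$. Its coefficients are holomorphic in $(y,t)$. The new $\cD$-norm of $v^\sharp$ on this neighborhood is controlled by the old norms of $\partial_d^lv^\sharp(\cdot,\cdot,t)$, $l\le2$. These are at most $CA$ by Cauchy's inequalities. The argument for case (R) now applies to $v^\sharp$, and we set $t=0$.
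\end{proof}

In the next proof, the use of a global transversal field goes back to work on global analytic regularity such as \cite{Tar1}. For analytic metrics of type (R), analyticity of the trace was studied in \cite{Zuily,GZ}.

\begin{theorem}\label{t:glob}
Let $Lv=0$ in $\{x<\ep\}$, and let the $\cD$-norm of $v$ over this set be $A<\infty$. Then $v$ is regular at every point of $Y$, and
\[
[v]_{c\ep,Y_{c\ep}}\le C\ep^{-C}A .
\]
\end{theorem}

\begin{proof}
In case (R), apply Lemma \ref{l:unit}(b) in all charts of scale $\ep$.

In case (C), let $T$ be the Reeb field. Choose cutoffs $\chi,\tilde\chi\in C_c^\infty([0,1))$ with $\chi=1$ on $[0,1/4]$ and $\tilde\chi=1$ near $\supp\chi$. Put
\[
w=\tilde\chi(x/\ep)v,\qquad\psi_\zeta(x,\cdot)=\exp\big(\zeta\ep^2\chi(x/\ep)T\big).
\]
In our charts $\psi_\zeta$ is a translation of $y_d$. Hence $\Psi_\zeta^*E_j=E_j$ for $j\ge1$, and
\[
\Psi_\zeta^*E_0=E_0-\zeta\,(\ep/x)\,\chi'(x/\ep)E_d .
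\]
So Lemma \ref{l:par} applies on $\Sigma=\{x\le\ep\}$, uniformly in $\ep$. Again $(Lw)\circ\Psi_\zeta=Lw$, and $\|Lw\|_\cF\le C\ep^{-C}A$. Therefore $v\circ\exp(\zeta\ep^2T)$ is holomorphic in $|\zeta|<r_1$, with values in $\cD(\{x<\ep/4\})$ and norm at most $C\ep^{-C}A$. Now apply Lemma \ref{l:unit}(b) in all charts of scale $c\ep$.
\end{proof}

\section{Boundary values of eigenfunctions}\label{s:bv}

We call $s$ \emph{exceptional} if $s>Q/2$ and $s(Q-s)$ is an $L^2$-eigenvalue of $-\Delta$, or if $s=Q/2$ and $\cS_s(X)$ contains a nonzero function that is $O(x^{Q/2})$. Since $g$ is complete and has infinite volume, all exceptional values lie in $[Q/2,Q)$. In particular, the value $s=Q$, which corresponds to harmonic functions, is never exceptional.

Let $\chi_\eta=\chi(x/\eta)$, where $\chi$ is smooth, $\chi=1$ on $[0,1/2]$, and $\chi=0$ on $[1,\infty)$. We shall use the identity
\begin{equation}\label{e:wr}
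\int u_1[\Delta,\chi_\eta]u_2\,dV=\int\nabla\chi_\eta\cdot(u_1\nabla u_2-u_2\nabla u_1)\,dV .
\end{equation}
For $u_j=x^sv_j$, the absolute value of this integral is at most
\begin{equation}\label{e:wr2}
C\eta^a\sup_{\eta/2\le x\le\eta}|v_1\nabla v_2-v_2\nabla v_1|_g .
\end{equation}

\begin{proposition}\label{p:inv}
If $s$ is not exceptional, then $L:\cD(X)\to\cF(X)$ is invertible.
\end{proposition}

\begin{proof}
Let $v$ be in the kernel and put $u=x^sv$. By Theorem \ref{t:glob}, $v$ is regular, hence bounded. If $\re s>Q/2$, then $u\in L^2$. As $\Delta$ is essentially self-adjoint and $s$ is not exceptional, $u=0$. The case $s=Q/2$ is covered by the definition.

In the remaining case $s(Q-s)$ is real and $s\ne\bar s$. The left side of \eqref{e:wr} vanishes for $u_1=\bar u$ and $u_2=u$, because $(1-\chi_\eta)u$ has compact support. The right side tends to $(\bar s-s)\int|v(0,y)|^2d\sigma$ as $\eta\to0$. So the trace is zero, and $u=0$ by Lemma \ref{l:ck} and unique continuation.

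By \eqref{e:rad} and interior estimates, $L$ has closed range and finite-dimensional kernel whenever $\re s\ge Q/2$. It depends continuously on $s$, so its index is constant \cite[Ch.~IV, \S5]{Kato}. It thus suffices to show that the range contains $C_c^\infty(X)$ when $s=Q+1$.

For this $s$ and real $F\in C_c^\infty(X)$, the equation $\Delta u-(Q+1)u=x^sF$ has a solution $u\in L^2$. It tends to $0$ at $Y$ by interior estimates. Since
\[
L(1-x^\delta)=-\delta(\delta+\mu)x^\delta+O(x^\gamma)<0
\]
for small $x$, the maximum principle shows that $v=x^{-s}u$ is bounded. Hence the $E_Iv$, $|I|\le2$, are uniformly bounded in $L^2$ on unit balls. If $\tilde\chi\in C^\infty(\overline X)$ is supported in a chart, then \eqref{e:L} gives $L^0(\tilde\chi v)\in\cF$. Lemma \ref{l:rad} applies and shows that $v\in\cD$.
\end{proof}

In the rest of the article $s$ is not exceptional. For $F\in L^2$ with compact support, let
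\[
GF=-x^sL^{-1}(x^{-s}F),\qquad\cT F=(x^{-s}GF)|_Y .
\]
Thus $G$ is the Green operator of $-\Delta_s$. For $\re s>Q/2$ it gives the unique solution in $L^2$, and for $\re s=Q/2$ it gives the outgoing one. By Theorem \ref{t:glob},
\begin{equation}\label{e:T}
\|\cT F\|_{c\ep}\le C\ep^{-C}\|F\|_{L^2}\qquad\text{if }\supp F\subset\{x\ge\ep\}.
\end{equation}
The quantity \eqref{e:wr2} tends to $0$ for two regular solutions, so $\int F_1\,GF_2\,dV=\int F_2\,GF_1\,dV$.

By interior estimates and the Hahn--Banach theorem, for each $z\in X$ there is $F_z$, supported in the unit ball about $z$, such that $\|F_z\|_{L^2}\le C$ and $U(z)=\int UF_z\,dV$ for all $L^2$ solutions of $\Delta_sU=0$ in that ball. For points at distance greater than $2$, the kernel of $G$ is therefore
\begin{equation}\label{e:G}
G(z',z)=\int F_{z'}\,GF_z\,dV=GF_z(z')=GF_{z'}(z).
\end{equation}
We define the \emph{Poisson kernel} and the \emph{Poisson transform} of $f\in\cA'(Y)$ by
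\[
P(z,y)=\lim_{z'\to y}x(z')^{-s}G(z',z)=\cT F_z(y),\qquad P[f](z)=\langle f,P(z,\cdot)\rangle .
\]
In the other direction, the \emph{boundary value} of $U\in\cS_s(X)$ is defined by
\begin{equation}\label{e:bv}
\langle\bv U,\varphi\rangle=-\int U\,\Delta_s(\chi_\eta x^sv_\varphi)\,dV,\qquad\varphi\in\cA(Y),
\end{equation}
for small $\eta$. The integrand has compact support. The integral does not depend on $\eta$, since $U$ annihilates $\Delta_sC_c^\infty(X)$.

\begin{theorem}\label{t:main}
Let $g$ be analytic at infinity and let $s$, with $\re s\ge Q/2$, be not exceptional. Then
\[
P:\cA'(Y)\to\cS_s(X)
\]
is an isomorphism of Fr\'echet spaces with inverse $\bv$. If $U=P[f]$, then for small $\ep$
\begin{equation}\label{e:main}
\sup_{x\ge\ep}|U|\le C\ep^{-C}\|f\|'_{c\ep},\qquad\|f\|'_\ep\le C\ep^{-C}\sup_{x\ge c\ep}|U| .
\end{equation}
If $\re s>Q/2$, then the functions $U_\eta=(2s-Q)\eta^{s-Q}U(\eta,\cdot)$ converge to $f$ in $\cA'(Y)$ as $\eta\to0$, and the second bound in \eqref{e:main} holds for them uniformly in $\eta$.
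\end{theorem}

\begin{proof}
Let $f\in\cA'(Y)$. By \eqref{e:T} there is $U\in L^2_{\rm loc}(X)$ such that
\begin{equation}\label{e:dual}
\int UF\,dV=\langle f,\cT F\rangle
\end{equation}
for all compactly supported $F\in L^2$. Since $\cT$ annihilates $\Delta_sC_c^\infty(X)$, we have $U\in\cS_s(X)$. Taking $F=F_z$ shows that $U=P[f]$ and gives the first bound in \eqref{e:main}. On the other hand, \eqref{e:ck} and \eqref{e:bv} with $\eta=c\ep$ show, for every $U\in\cS_s(X)$, that $\bv U$ lies in $\cA'(Y)$ and obeys the second bound.

Given $\varphi\in\cA(Y)$, let $F=-\Delta_s(\chi_\eta x^sv_\varphi)$. Since $\chi_\eta v_\varphi\in\cD$, we have $\cT F=\varphi$. Now \eqref{e:dual} says that $\bv P[f]=f$.

Conversely, let $U\in\cS_s(X)$, $F\in C_c^\infty(X)$, and $\varphi=\cT F$. By Theorem \ref{t:glob} and the uniqueness in Lemma \ref{l:ck}, the function $GF-\chi_\eta x^sv_\varphi$ has compact support. Therefore
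\[
\int UF\,dV=-\int U\Delta_sGF\,dV=\langle\bv U,\cT F\rangle=\int P[\bv U]\,F\,dV .
\]
Thus $P$ and $\bv$ are mutually inverse, and they are continuous by \eqref{e:main}.

Now let $a>0$ and $\|\varphi\|_\ep\le1$. For $\eta\ge c\ep$ the bound on $U_\eta$ is immediate. For smaller $\eta$, put
\[
\varphi^\eta(x,y)=\frac{\varphi(y)}{(g^{00}J)(\eta,y)}\big(1-(\eta/x)^\mu\big)\quad(x>\eta),\qquad\varphi^\eta=0\quad(x\le\eta).
\]
Solve \eqref{e:fix} in charts of scale $c\ep$ with $\varphi^\eta$ in place of $\varphi$. The resulting functions $v^\eta$ vanish for $x\le\eta$, and $Lv^\eta$ equals $\mu\varphi/J$ times the Dirac mass at $x=\eta$ relative to $dx/x$. They agree on overlaps by unique continuation, and they satisfy \eqref{e:ck} uniformly in $\eta$. Pairing $U$ with $\Delta_s(\chi_{c\ep}x^sv^\eta)$, we get
\[
\int U_\eta\varphi\,d\sigma=-\int U\,[\Delta,\chi_{c\ep}](x^sv^\eta)\,dV .
\]
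This proves the uniform bound.

For fixed $\ep$, both $\varphi^\eta-\varphi$ and $E_0\varphi^\eta$ are $O(\eta^\gamma+\min\{1,(\eta/x)^a\})$. Since $\gamma>\delta$, it follows that $I_\mu\cR(\varphi^\eta-\varphi)\to0$ in the norm used in Lemma \ref{l:ck}. So $v^\eta\to v_\varphi$ in $C^1$ on the support of $\nabla\chi_{c\ep}$, and $U_\eta\to f$ weakly. The convergence is strong because $\cA'(Y)$ is a Montel space.
\end{proof}

Taking $s=Q$ and using Proposition \ref{p:ex}, we obtain the result announced in the introduction.

\begin{corollary}\label{c:berg}
Let $X\subset\mathbb C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with real analytic boundary. Every function on $X$ that is harmonic for the Bergman metric is the Poisson transform of exactly one hyperfunction on $\partial X$. The same holds for the complete K\"ahler--Einstein metric.
\end{corollary}

\section{Ultradistributional boundary values}\label{s:ultra}

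Let $M_k=k!\,m_k$ be a positive sequence with $M_0=1$. We impose the following conditions from \cite[Sects.~4 and 5]{VV}:
\begin{itemize}
\item[$(M.1)^*$] $m_k^2\le m_{k-1}m_{k+1}$;
\item[$(M.2)$] $M_{j+k}\le A_0^{j+k}M_jM_k$ for some $A_0\geq1$;
\item[$(NA)$] $m_k^{1/k}\to\infty$.
\end{itemize}
Quasianalytic sequences are allowed. Put $M^*(t)=\sup_k\log(t^k/m_k)$. Condition $(M.2)$ gives $2M^*(t)\le M^*(A_0t)$. Hence for each $l\geq1$ there is $C$ with
\begin{equation}\label{e:M}
l\,(M^*(t)+\log t)\le M^*(Ct)+C .
\end{equation}

For $\varphi\in C^\infty(Y)$, let $\varphi_\alpha(p)$ be the coefficient of $y^\alpha$ in the Taylor series of $y\mapsto\varphi(\kappa(p\cdot y))$ at $0$. Write $[\alpha]=\sum\nu_j\alpha_j$ and
\[
|\varphi|_h=\sup_{\kappa}\ \sup_{p\in K_\kappa}\ \sup_\alpha\frac{h^{[\alpha]}|\varphi_\alpha(p)|}{m_{[\alpha]}} .
\]
The Roumieu space $\mathcal E_H^{\{M_k\}}(Y)$ is the inductive limit of the corresponding Banach spaces as $h\to0$. The Beurling space $\mathcal E_H^{(M_k)}(Y)$ is their projective limit as $h\to\infty$.

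In case (R) these are the usual Denjoy--Carleman classes. In case (C), the sequence $M_k=k!^\beta$ gives Gevrey order $\beta$ along $H$ and $2\beta-1$ across it. Nonisotropic Gevrey classes of this kind were studied by Chaumat and Chollet \cite{CC}. We first describe our spaces by holomorphic approximation in the tubes $Y_\ep$.

\begin{lemma}\label{l:app}
There is $C_1$ such that for every $h>0$:
\begin{itemize}
\item[(a)] $|\psi|_h\le e^{M^*(C_1h/\ep)}\|\psi\|_\ep$ for all holomorphic $\psi$ on $Y_\ep$;
\item[(b)] if $|\varphi|_h\le1$ and $\ep\le\ep_h$, there is a holomorphic $\psi_\ep$ on $Y_\ep$ with
\begin{equation}\label{e:app}
\|\psi_\ep\|_\ep\le C_h,\qquad\sup_Y|\varphi-\psi_\ep|\le C_he^{-M^*(h/(C_1\ep))} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Cauchy's inequalities give $|\psi_\alpha(p)|\le(C/\ep)^{[\alpha]}\|\psi\|_\ep$, which is (a).

For (b), fix a large $R$, and let $t=h/(2A_0R\ep)\ge1$. Choose $k$ with $m_kt^{-k}=e^{-M^*(t)}$. By $(M.1)^*$, we have $m_j\le t^j$ for all $j\le k$. Hence the polynomial
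\[
\pi_p(y)=\sum_{[\alpha]<k}\varphi_\alpha(p)\ep^{[\alpha]}y^\alpha
\]
is bounded by $2^d$ on $\DD_R$. We use centers $p$ in slightly smaller compact sets that still cover $Y$. Then, on $B_R$,
\[
|\varphi\circ\kappa_{p,\ep}-\pi_p|\le\sum_{k\le[\alpha]\le k+1}(R\ep/h)^{[\alpha]}m_{[\alpha]}\le Ce^{-M^*(t)} .
\]
In case (R) this is Taylor's formula. In case (C) one expands first in $y_d$, with remainder of order $\lceil k/2\rceil$. One then expands the coefficient of $y_d^l$ along the one-parameter group $\tau\mapsto(\tau y',0)$, with remainder of order $k-2l$.

Cover $Y_{2\ep}$ by $O(\ep^{-C})$ sets $\kappa_{p,\ep}(\DD_{R_0})$, with $R_0$ fixed. Take a subordinate partition of unity whose gradients are $O(\ep^{-C})$. If $R$ is large compared with $R_0$, then \eqref{e:two} shows that the functions $\pi_p\circ\kappa_{p,\ep}^{-1}$ differ by at most $Ce^{-\alpha_0M^*(t)}$ on overlaps. Patching them gives a bounded function $\tilde\psi$ on $Y_{2\ep}$ such that $\bar\partial\tilde\psi$ and $(\tilde\psi-\varphi)|_Y$ are $O(\ep^{-C}e^{-\alpha_0M^*(t)})$.

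The tube $Y_{2\ep}$ is pseudoconvex. By H\"ormander's theorem \cite{Hor}, with a fixed multiple of $\Phi_0$ as weight, we can solve $\bar\partial u=\bar\partial\tilde\psi$ there with $\|u\|_{L^2}\le C\|\bar\partial\tilde\psi\|_{L^2}$. Interior estimates on balls of radius $c\ep^2$ give $u=O(\ep^{-C}e^{-\alpha_0M^*(t)})$ on $Y_\ep$. By \eqref{e:M}, the function $\psi_\ep=\tilde\psi-u$ satisfies \eqref{e:app}.
\end{proof}

From \eqref{e:app}, \eqref{e:two} and \eqref{e:M} we get
\begin{equation}\label{e:diff}
\|\psi_\ep-\psi_{\ep/2}\|_{c\ep}\le C_he^{-M^*(h/(C\ep))} .
\end{equation}
By part (a) of the lemma, $\psi_{2^{-j}}\to\varphi$ in the norm $|\cdot|_{h/C}$, with $C$ independent of $h$. So $\cA(Y)$ is dense in both spaces, and their duals, the spaces of \emph{ultradistributions}, are subspaces of $\cA'(Y)$. The same argument shows that the spaces do not depend on the charts.

\begin{theorem}\label{t:growth}
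Let $U\in\cS_s(X)$. Then $\bv U$ belongs to the dual of $\mathcal E_H^{\{M_k\}}(Y)$, respectively of $\mathcal E_H^{(M_k)}(Y)$, if and only if
\begin{equation}\label{e:growth}
\sup_X\,|U|\,e^{-M^*(h/x)}<\infty
\end{equation}
for every $h>0$, respectively for some $h>0$. In that case, if $\re s>Q/2$, the functions $U_\eta$ converge weakly to $\bv U$ in this dual.
\end{theorem}

\begin{proof}
Let $f=\bv U$. By \eqref{e:main} and \eqref{e:M}, condition \eqref{e:growth} is equivalent to
\begin{equation}\label{e:fg}
\|f\|'_\ep=O\big(e^{M^*(h/\ep)}\big)
\end{equation}
with the same quantifier on $h$. An ultradistribution satisfies \eqref{e:fg} by Lemma \ref{l:app}(a).

Conversely, suppose that \eqref{e:fg} holds with $h/C_2$ in place of $h$, where $C_2$ is a large constant. Let $|\varphi|_h\le1$. By \eqref{e:diff} and \eqref{e:M}, we have $|\langle f,\psi_\ep-\psi_{\ep/2}\rangle|\le C_h\ep$. So $\lim_j\langle f,\psi_{2^{-j}}\rangle$ exists and is bounded independently of $\varphi$.

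The bound \eqref{e:diff} holds equally for the difference of any two families that satisfy \eqref{e:app}, whatever their constants $C_h$. Thus the limit does not depend on the family. It is therefore linear in $\varphi$, and it equals $\langle f,\varphi\rangle$ when $\varphi$ is analytic. We have extended $f$ to a functional that is bounded for $|\cdot|_h$. This can be done compatibly for every $h$ in the Roumieu case, and for some $h$ in the Beurling case.

By Theorem \ref{t:main}, the $U_\eta$ satisfy \eqref{e:fg} uniformly. They are therefore equicontinuous, and they converge to $f$ on the dense subspace $\cA(Y)$.
\end{proof}

For example, a Bergman-harmonic function on a domain as in Corollary \ref{c:berg} satisfies $\log^+|U|=O(\rho^{-b})$, $b>0$, exactly when its boundary value is a Beurling ultradistribution of Gevrey order $1+1/(2b)$ in the complex tangential directions and $1+1/b$ in the remaining one.

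\section{The support of the boundary value}\label{s:supp}

To localize hyperfunctions we need analytic bounds for the Poisson kernel that remain uniform when its pole approaches a distant part of the boundary. They come from the following local estimate. The point is that $W$ does not depend on $v$.

\begin{lemma}\label{l:loc}
Let $\Omega\subset Y$ be open, let $K\subset\Omega$ be compact, and let $m\geq0$ and $x_2\in(0,x_1]$. There are $r,C>0$ and a complex neighborhood $W$ of $K$ such that
\[
[v]_{r,W}\le C\sup_{(0,x_2)\times\Omega}x^m|v|
\]
for every solution of $Lv=0$ in $(0,x_2)\times\Omega$ that is regular at all points of $\Omega$.
\end{lemma}

\begin{proof}
It suffices to work in an admissible chart near one point $q\in\Omega$, and we may assume that the supremum equals $1$. We shall use an analytic function $\hh$ such that $\hh(q)=1$ and $\{\hh\ge1/4\}$ is a compact subset of $\Omega$. In case (R) take $\hh=1-C|y-q|^2$.

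In case (C), the Cayley transform identifies $N$, as an analytic contact manifold, with the unit sphere of $\mathbb C^n$ minus one point. We choose this point in $\{z_1=0\}$ and put $\hh=|z_1|^2$. After a translation and a dilation of $N$, this function has the required properties. Let $T_0$ generate the rotations of $z_1$, and let $T_1$ generate $z\mapsto e^{it}z$. They define an action of the two-torus on $\{\hh\ge1/4\}$ that preserves $\hh$ and the standard contact form $\theta_S$ of the sphere. The Reeb field of $\theta_S$ is $T_1$, and the fields $V_\lambda=T_0-\lambda T_1$ satisfy
\begin{equation}\label{e:ham}
\theta_S(V_\lambda)=\hh-\lambda .
\end{equation}

Fix a small $x_3>0$. For $1/2\le\tau<1$ define
\[
W(\tau,\ep)=\{p\cdot(i\Lambda_\ep y):\hh(p)>\tau,\ y\in B_1\},
\]
\[
\mathcal N(\tau,\ep)=1+[v]_{x_3,W(\tau,\ep)},\qquad S(\tau,\ep)=1+\sup_{(0,x_3)\times W(\tau,\ep)}(|v|+|E_0v|).
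\]
These are understood to be infinite if $v$ does not extend. By Lemma \ref{l:unit}(a),
\begin{equation}\label{e:int}
|v(x,\cdot)|+|E_0v(x,\cdot)|\le Cx^{-m}\quad\text{on }W(1/2,cx),\qquad0<x\le x_3 .
\end{equation}
Together with the regularity of $v$, this shows that $\mathcal N(1/2,\ep)<\infty$ for some $\ep$, which may depend on $v$. We claim that there is $\alpha_1<1$ such that, whenever $\tau+\ell<1$ and $\ep\le c\ell$,
\begin{align}
S(\tau+\ell,c\ep)&\le C\,\mathcal N(\tau,\ep)^{\alpha_1},\label{e:A}\\
\mathcal N(\tau+\ell,c\sqrt{\ell\ep})&\le C\ep^{-C}S(\tau,\ep).\label{e:B}
\end{align}
Here the constants do not depend on $v$, $\tau$, $\ell$ or $\ep$.

\emph{Proof of \eqref{e:A}.} Write $\mathcal N=\mathcal N(\tau,\ep)$. At real points with $\hh>\tau$, use \eqref{e:int} for $x\ge x_3\mathcal N^{-1/(m+\delta)}$, and integrate $|E_0v|\le\mathcal Nx^\delta$ below this level. This gives $|v|+|E_0v|\le C\mathcal N^{m/(m+\delta)}$. Now apply \eqref{e:two} on polydiscs of scale $c\ep$.

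\emph{Proof of \eqref{e:B}.} Write $S=S(\tau,\ep)$, and let $\lambda$ be either $\tau+\ell/4$ or $\tau+\ell/2$. Put
\[
\tilde\chi=\chi_{x_3}(x)\,\phi\big((\hh-\lambda)/\ep\big),\qquad w=\tilde\chi v\in\cD,
\]
where $\phi$ is smooth, vanishes on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. Then $w=v$ on $\Pi=(0,x_3/2)\times\{\hh>\tau+3\ell/4\}$. The commutator $[L,\tilde\chi]$ is of first order, with coefficients $O(x\ep^{-2})$ in the frame $E$. So \eqref{e:rad} gives $\|v\|_{\cD(\Pi)}\le C\ep^{-C}S$.

In case (C) we also need analyticity along $T_1$. Suppose that $|\hh(p)-\lambda|\le\ep$. By \eqref{e:ham}, the $Z_d$-component of $V_\lambda$ is $O(\ep)$ on $p\cdot\Lambda_\ep\DD_1$. Thus $\ep V_\lambda$ is a bounded holomorphic field in the chart of scale $\ep$ at $p$. For complex $|\zeta|<c\ep$, the point $\exp(\zeta V_\lambda)p$ therefore stays in $W(\tau,\ep)$, at distance at least $c\ep^2$ from its boundary.

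Let $\Psi_\zeta$ be given by $\psi_\zeta=\exp(\zeta V_\lambda)$. It follows that, on the support of $d\tilde\chi$, the function $v\circ\Psi_\zeta$ and its first derivatives $E_j(v\circ\Psi_\zeta)$ are holomorphic in $|\zeta|<c\ep$ and $O(\ep^{-C}S)$. On the part of this support where $x\ge x_3/2$, we use \eqref{e:int} instead. The flow preserves $H$, so Lemma \ref{l:par} applies with $\Sigma=\{x\le x_3,\ \hh\ge1/4\}$. The flow also preserves $\tilde\chi$, so
\[
(Lw)\circ\Psi_\zeta=[L_\zeta,\tilde\chi](v\circ\Psi_\zeta).
\]
We conclude that $v\circ\exp(\zeta V_\lambda)$ is holomorphic in $|\zeta|<c\ep$ with values in $\cD(\Pi)$, and has norm at most $C\ep^{-C}S$.

The torus acts boundedly and strongly continuously on $\cD(\Pi)$. Let $v_k$, $k=(k_0,k_1)\in\mathbb Z^2$, be the Fourier components of $v$, so that $T_jv_k=ik_jv_k$. We have just shown that
\[
\|v_k\|_{\cD(\Pi)}\le C\ep^{-C}S\,e^{-c\ep|k_0-\lambda k_1|}
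\]
for both values of $\lambda$. For at least one of them, $|k_0-\lambda k_1|\ge c\ell|k|$. Hence $v\circ\exp(\zeta T_1)=\sum_ke^{i\zeta k_1}v_k$ is holomorphic in $|\zeta|<c\ell\ep$, with norm at most $C\ep^{-C}S$.

In both cases we may now apply Lemma \ref{l:unit}(b) at the scale $\ep'=c\sqrt{\ell\ep}\le c\ell$, about each point of $\{\hh>\tau+\ell\}$. In case (C) we do so in finitely many fixed Darboux charts for $\theta_S$, in which $Z_d=T_1$. This proves the bound in \eqref{e:B} for $x<c\ep'$. For larger $x$ it follows from \eqref{e:int}.

\emph{Iteration.} Combining the two estimates, we obtain $c_1>0$ such that
\[
\mathcal N(\tau+\ell,c_1\sqrt{\ell\ep})\le C\ep^{-C}\mathcal N(\tau,\ep)^{\alpha_1}\qquad\text{for }\ep\le c_1\ell .
\]
Take $\tau_j=1/2+2^{-j-2}$, $\ell_j=\tau_j-\tau_{j+1}$, and $\ep_j=c_22^{-j}$ for $j\geq1$. If $c_2$ is small enough, then $\ep_{j+1}\le c_1\ell_j$ and $\ep_j\le c_1\sqrt{\ell_j\ep_{j+1}}$ for all $j$. So the numbers $\mathcal N_j=\mathcal N(\tau_j,\ep_j)$ satisfy $\mathcal N_j\le C^j\mathcal N_{j+1}^{\alpha_1}$. They are bounded for large $j$. Therefore $\log\mathcal N_1\le\sum_{j\ge1}j\alpha_1^{j-1}\log C$, and this bound does not depend on $v$.
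\end{proof}

\begin{theorem}\label{t:supp}
Let $f\in\cA'(Y)$, $U=P[f]$, and let $\Omega\subset Y$ be open. The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega\cap\supp f=\emptyset$;
\item[(ii)] $x^{-s}U(x,\cdot)$ converges locally uniformly on $\Omega$ as $x\to0$.
\end{itemize}
If $\re s>Q/2$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $x^{s-Q}U(x,\cdot)\to0$ locally uniformly on $\Omega$ as $x\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $K=\supp f$ and let $K_1\subset\Omega$ be compact. Choose neighborhoods $\Omega_0\supset K$ and $\Omega_1\supset K_1$ with disjoint closures. For small $x_2$, formula \eqref{e:G} applies to all $z'\in(0,x_2)\times\Omega_0$ and $z\in(0,x_2)\times\Omega_1$. It shows that
\[
\tilde G(z',z)=x(z')^{-s}x(z)^{-s}G(z',z)
\]
is a regular solution of $Lv=0$ in each variable. Since $L^{-1}$ is bounded, it also gives $|\tilde G|\le C(x(z)x(z'))^{-m}$ for some $m$. Lemma \ref{l:loc} in the variable $z$ yields
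\[
|\tilde G(z';\xi,y)-\tilde G(z';x,y)|\le C\xi^\delta x(z')^{-m},\qquad y\in K_1,\quad0<x<\xi<r .
\]
Apply the lemma again, to this difference as a function of $z'$. Its trace is
\[
\xi^{-s}P((\xi,y),\cdot)-x^{-s}P((x,y),\cdot),
\]
and it extends to a fixed complex neighborhood of $K$ with the bound $C\xi^\delta$. By \eqref{e:carrier}, we get $|\xi^{-s}U(\xi,y)-x^{-s}U(x,y)|\le C\xi^\delta$. This proves (ii).

Clearly (ii) implies (iii) when $a>0$. Now assume either (ii), or (iii) with $a>0$, and put $v=x^{-s}U$. Then, locally uniformly on $\Omega$,
\begin{equation}\label{e:small}
x^a|v|=O(1),\qquad x^a|\nabla v|_g\to0 .
\end{equation}
This follows from interior estimates. Under (ii) we apply them to $v$ minus its value at the center of a unit ball, using $L1=O(x^\gamma)$.

Let $q\in\Omega$. Choose $\phi\in C_c^\infty(\Omega)$ equal to $1$ near $q$, and set $K=\supp(1-\phi)$. We verify \eqref{e:carrier} for this $K$. Given $W$, Lemma \ref{l:ck} provides $r>0$, independent of $\varphi$, such that $v_\varphi$ extends to $x\le r$ over a neighborhood of $K$, with $|v_\varphi|+|\nabla v_\varphi|_g\le C_W\sup_W|\varphi|$. Put $u=\chi_r(1-\phi)x^sv_\varphi$. Since $(1-\chi_\eta)u$ has compact support, \eqref{e:bv} gives, for small $\eta$,
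\[
\langle f,\varphi\rangle=-\int U(1-\chi_\eta)\Delta_su\,dV-\int U\,[\Delta,\chi_\eta](\phi x^sv_\varphi)\,dV .
\]
The last integral tends to $0$ with $\eta$, by \eqref{e:wr2} and \eqref{e:small}.

The function $\Delta_su$ is bounded by $C_W\,x^{\re s+1}\sup_W|\varphi|$, and for $x<r/2$ it is supported over $\supp\phi$. There $|U|\le Cx^{Q-\re s}$ by \eqref{e:small}. So the first integral is at most $C_W\sup_W|\varphi|$, uniformly in $\eta$. Hence $\supp f\subset K$, and $q\notin\supp f$.
\end{proof}

For harmonic functions, the theorem says that the boundary value vanishes on an open set exactly when $U$ tends to zero locally uniformly there. No growth condition is needed elsewhere. Since hyperfunctions can be decomposed along any finite closed cover \cite{Sch}, we obtain the following consequence.

\begin{corollary}
Let $X$ be as in Corollary \ref{c:berg}, with either metric, and let $\partial X=K_1\cup K_2$ with $K_1,K_2$ closed. Every harmonic function on $X$ is a sum $U_1+U_2$ of harmonic functions such that $U_j$ tends to $0$ at each point of $\partial X\setminus K_j$.
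\end{corollary}

\begin{remark}
On the unit ball of $\mathbb R^{d+1}$, take $x=(1-|z|^2)/2$, $g=|dz|^2/x^2$, and $s=(d+1)/2$. A function $u$ is harmonic in the Euclidean sense if and only if $U=x^{(d-1)/2}u$ lies in $\cS_s(X)$, and then $U_\eta=u(\eta,\cdot)$. Theorems \ref{t:main}, \ref{t:growth} and \ref{t:supp} thus give back the representation, growth and support criteria of \cite[Sects.~5 and 6]{VV}, the last one without the assumption of non-quasianalyticity.
\end{remark}

\end{document}
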